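# Billiards in Resonant Triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a triangle *resonant* if two of its angles and $\pi$ are linearly dependent over $\mathbf Q$. We prove that, with at most countably many exceptions, every resonant triangle has infinitely many combinatorial types of periodic billiard path. We also prove that no neighborhood of the isosceles triangle with base angles $\pi/8$ is covered by finitely many orbit tiles. For base angles $\pi/16,\pi/32,\dots$ we prove that no punctured neighborhood is covered by finitely many stable tiles.

## 1 Introduction

How many periodic billiard paths does a triangle have? Periodic paths come in parallel families, so we count primitive combinatorial types. A triangle is *rational* if its angles are rational multiples of $\pi$. By Masur's theorem [M], a rational triangle has infinitely many periodic paths, and they are dense in phase space [BGKT].

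For irrational triangles, most work has aimed at finding a single path. Schwartz [S2] found one whenever all angles are at most $100$ degrees, and [TGMM] raised the bound to $112.3$ degrees. Hooper and Schwartz [HS] treated all triangles sufficiently near an isosceles one. Forni [F] has recently announced a non-constructive proof that every polygon has at least one periodic path. We do not use that result.

Infinitely many paths are known to exist in right triangles, and hence in isosceles ones [T2], and in certain open sets of triangles [H]. The right and isosceles triangles lie on a few lines in the space of angles. We consider all rational lines at once.

Say that a triangle with angles $\theta_1,\theta_2,\theta_3$ is *resonant* if
$$p\theta_1+q\theta_2\in\pi\mathbf Z\qquad\text{for some integers }(p,q)\ne(0,0).$$
Every triangle with a rational angle is resonant. Say that a triangle is *algebraic* if the ratios of its sides are algebraic numbers. Up to similarity, there are only countably many algebraic triangles. Our main result is the following.

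**Theorem 1.1.** *A resonant triangle which is not algebraic has infinitely many combinatorial types of periodic billiard path. The directions taken by these paths are dense in some arc of the circle.*

For example, the theorem applies to the triangle whose small angles are $1/2$ and $1/3$ radians.

### 1.1 Overview of the Proof

A billiard path is *perpendicular* if it starts at right angles to a side. If it later meets a side at right angles, it retraces itself and is periodic. For right triangles, the next result is in [CHK].

**Theorem 1.2.** *In an irrational resonant triangle, almost every perpendicular path meets a side at right angles again.*

We claim no novelty for Theorem 1.2. Troubetzkoy [T1] derived recurrence, and from it periodic paths, for such triangles under the hypothesis that the billiard flow is ergodic. That hypothesis was recently proved in [O]. We include short proofs of both steps.

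Theorem 1.2 allows the perpendicular paths to form only finitely many families, as they do in every rational triangle. The new step is an arithmetic obstruction to this. If there were finitely many families, then following their boundaries would lead from one corner of the triangle to another. This forces a congruence among the angles.

Put $u_k=e^{2i\theta_k}$. Let $G$ be the multiplicative group generated by $u_1,u_2,u_3$, and let $A\subset\mathbf C$ be the ring generated by $G$.

**Theorem 1.3.** *Let $T$ be an irrational resonant triangle. Suppose that, for some numbering of the angles, $u_3$ is not a square in $G$ and*
$$2(u_2-1)\notin(u_3-1)A.$$
*Then the conclusion of Theorem 1.1 holds for $T$.*

Theorem 1.1 follows quickly. Theorem 1.3 also applies to some algebraic triangles, such as the one with sides $3,5,7$.

### 1.2 Coverings near the Veech Points

The *orbit tile* $O(W)$ is the set of triangles having a periodic path of combinatorial type $W$. Let $T_x$ be the isosceles triangle with base angles $x$, and let $V_n=T_{\pi/2n}$.

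When $n\ge4$ is a power of two, $V_n$ has no stable periodic path [HS, §9.4]. Hooper and Schwartz conjectured that no neighborhood of such a triangle is covered by finitely many orbit tiles. Their Conjecture 1.6 is printed for $n\ge8$. Becker [B] states it for $n\ge4$ and gives evidence for $n=4$. To our knowledge, the only triangle previously shown to have this property is the $(30,60,90)$ triangle [S1].

**Theorem 1.4.**

1. *No neighborhood of $V_4$ is covered by finitely many orbit tiles.*
2. *Let $n\ge4$ be a power of two. For each $N$ there is $\delta>0$ such that, for $0<x-\pi/2n<\delta$, the triangle $T_x$ has no stable periodic path with at most $N$ bounces.*

**Remark.** We do not settle the conjecture for $n\ge8$. Statement 2 rules out a covering of a punctured neighborhood by finitely many stable tiles, but not one that also uses unstable tiles. Nor do we prove anything about the existence of periodic paths in non-resonant triangles.

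### 1.3 Paper Outline

In §2 we fix notation. In §3 we prove Theorem 1.2, and in §4 we prove Theorems 1.3 and 1.1. In §5, which does not depend on §3 or §4, we prove Theorem 1.4.

## 2 Unfoldings and Translation Surfaces

### 2.1 Unfoldings

Side $k$ of $T$ is opposite the angle $\theta_k$. Let $r_k$ be the reflection in side $k$, let $\rho_k$ be its linear part, and let $\Gamma=\langle r_1,r_2,r_3\rangle$.

We take periodic words to have even length, doubling them if necessary. The *unfolding* $U(W,T)$ is the bi-infinite strip of triangles obtained by reflecting $T$ according to $W$. The vertices on its two boundary components are called *top* and *bottom* vertices. The word is *stable* if one period acts by a translation for every $T$. In that case we draw the translation pointing to the right. Then $T\in O(W)$ exactly when a horizontal line strictly separates the top vertices from the bottom ones. The tile of an unstable word lies in finitely many lines. See [HS, §2].

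### 2.2 The Translation Surface

Let $\widehat G=\langle\rho_1,\rho_2,\rho_3\rangle$. Its rotation subgroup is $G$. The surface $S=S(T)$ consists of triangles $g(T)$, one for each $g\in\widehat G$. We glue $g(T)$ to $g\rho_k(T)$ along side $k$ by a translation, and remove the vertices. Billiard paths lift to straight lines on $S$. A line of direction $\nu$ crossing $g(T)$ represents a billiard segment of direction $g^{-1}\nu$. The quotient $S/G$ is the double $\mathcal DT$ of the triangle.

Suppose $T$ is resonant and irrational. Then $G$ has rank one, so
$$G=\langle t\rangle\times C,$$
where $t$ is an irrational rotation and $C$ is finite. Each element of $\widehat G$ is uniquely $g=t^jc\rho_1^{\epsilon}$ with $c\in C$ and $\epsilon\in\{0,1\}$. Call $j$ the *level* of $g(T)$. The levels of adjacent triangles differ by at most some constant $d$. The *slab* $S[i,j]$ is the union of the finitely many triangles with level in $[i,j]$.

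## 3 Proof of Theorem 1.2

### 3.1 Ergodicity

The next lemma is proved in [O], using Fourier identities of Forni and Moll. Our proof is a condensed variant of that one.

**Lemma 3.1.** *If $T$ is irrational, the geodesic flow on the unit tangent bundle $M$ of $\mathcal DT$ is ergodic.*

**Proof.** In a flat chart put
$$Z_+=e^{i\theta}\partial,\qquad Z_-=e^{-i\theta}\bar\partial,\qquad X=Z_++Z_-,\qquad Y=i(Z_+-Z_-).$$
These operators are globally defined and commute, and $X$ generates the flow. Let $v_j$ denote the $j$th Fourier mode of $v$ in $\theta$. The operator $Z_\pm$ shifts modes by $\pm1$. Integration by parts gives
$$\langle Z_+v_j,Z_+w_j\rangle=\langle Z_-v_j,Z_-w_j\rangle\tag{3.1}$$
when $v_j$ has compact support and these derivatives are in $L^2$.

Let $f$ be invariant, with $|f|\le1$. Fix $s>0$ and take $\epsilon^2\le s$. Let $E$ be the set of $z\in M$ whose geodesic stays more than $3\epsilon$ from the vertices for times in $[-s/\epsilon,s/\epsilon]$. Sampling at times spaced $\epsilon$ apart shows that $M\setminus E$ has measure $O(s)$.

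For $(a,b)\in(-1,1)^2$, push $1_Ef$ forward along $X$ for time $sa/\epsilon$, and then along $Y$ for time $\epsilon b$. Let $v$ be the average of these functions against a fixed smooth, compactly supported probability density in $(a,b)$. Then $|v|\le1$ and $v$ has compact support. The rectangles swept out contain no vertices, so derivatives fall on the density:
$$X^iY^jv=O\big((\epsilon/s)^i\epsilon^{-j}\big)\qquad(i+j\le2).\tag{3.2}$$
Let $F$ be a weak limit of $v$ as $\epsilon\to0$. Then $XF=0$. Since $f$ is invariant, $\|F-f\|_1=O(s)$.

By (3.1), the numbers $e_j=\|Z_\pm v_j\|^2$ satisfy
$$|e_{j-1}-e_{j+1}|\le\|(Xv)_j\|\,\|(Yv)_j\|.$$
They tend to $0$ as $j\to\infty$, so summation gives $e_j\le\|Xv\|\|Yv\|=O(1/s)$. Hence the $Z_\pm F_j$ are bounded in $L^2$ uniformly in $j$, and $Z_\pm v_j\to Z_\pm F_j$ weakly.

Put $a_j=\langle Z_+v_j,Z_+F_j\rangle$. Since $Z_-F_{j+2}=-Z_+F_j$, equation (3.1) gives
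$$a_j-a_{j+2}=\langle(Xv)_{j+1},Z_+F_j\rangle=-\langle Z_-Xv,F_j\rangle.$$
For fixed $\epsilon$ we have $a_j\to0$ as $j\to\infty$. Therefore
$$a_m=-\Big\langle Z_-Xv,\sum_{k\ge0}F_{m+2k}\Big\rangle.$$
By (3.2), $Z_-Xv$ is bounded and $Xv\to0$ as $\epsilon\to0$. Thus $Z_-Xv\to0$ weakly, and $\|Z_+F_m\|^2=\lim a_m=0$. It follows that $Z_\pm F=0$.

Letting $s\to0$ gives $Z_\pm f=0$, so each $f_j$ is parallel. The holonomy around an irrational vertex forces $f_j=0$ for $j\ne0$, and $f_0$ is constant. ♠

### 3.2 Slabs with Small Flux

The flow on $S$ in direction $\theta$ preserves the transverse length measure on edges. The edges of a slab have finite total measure, so almost every orbit which enters a slab leaves it again.

An orbit *crosses* a slab if it enters from a lower level and next leaves to a higher one, or the reverse. Let $\Phi_N(\theta)$ be the measure of the entry points of orbits crossing $S[-N,N]$.

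**Lemma 3.2 (Flux).** *For each $\epsilon>0$ there is an $N$ such that $\Phi_N<\epsilon$ on some open arc of directions.*

**Proof.** Consider the return map of the geodesic flow to the edges of $\mathcal DT$. It is ergodic by Lemma 3.1. The change of level at an edge is a bounded integer-valued function on this section. It has mean zero, because reversing a vector changes its sign.

By Atkinson's theorem [A], the Birkhoff sums of such a function vanish infinitely often, almost surely. By Fubini's theorem there is a direction $\theta_0$ in which almost every orbit on $S$ returns infinitely often to its initial level.

For $N>d$, a crossing of $S[-N,N]$ meets $S[0,d]$. Assign to it the last point at which it leaves $S[0,d]$. This assignment is injective and preserves measure. Its image consists of points which leave $S[-N,N]$ before returning to $S[0,d]$. As $N\to\infty$, the sets of such points decrease to a null set. Hence $\Phi_N(\theta_0)\to0$.

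Finally, $\Phi_N$ is the total entering measure minus the measure of the orbits that leave on the side where they entered. The first term is continuous in $\theta$. The second is lower semicontinuous, since it is defined by an open condition. So $\Phi_N$ is upper semicontinuous. ♠

**Proof of Theorem 1.2.** Let $e$ be an edge of $S$, and let $\theta$ be perpendicular to $e$. Let $B\subset e$ be the set of points whose forward orbits are infinite and never return to $e$. These orbits are pairwise disjoint, so almost all of them leave every slab.

Choose $N$ as in the Flux Lemma. The slab $S[j-N,j+N]$ with direction $\theta$ is isometric to $S[-N,N]$ with direction $t^{-j}\theta$. Since $t$ is an irrational rotation, there are slabs arbitrarily far above and below $e$ whose crossing measure is less than $\epsilon$.

Fix one such slab on each side. Almost every orbit from $B$ crosses one of the two, and distinct orbits give distinct crossings. So $B$ has measure at most $2\epsilon$, and hence is null. ♠

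## 4 Proof of Theorem 1.1

### 4.1 Matching the Flags

Consider pairs $(k,p)$, where $p$ is a point of the closed side $k$. Say that $(k,p)$ and $(k',p')$ are *aligned* if there is $h\in\Gamma$ such that
$$h(\text{side }k')\parallel\text{side }k,\qquad h(p')-p\perp\text{side }k.$$
This is an equivalence relation, as one sees by inverting and composing the isometries. A *flag* is a pair $(k,p)$ in which $p$ is a vertex. There are six flags.

Let $\Theta$ be the set of directions of all segments of all perpendicular periodic paths in $T$.

**Lemma 4.1 (Matching).** *Let $T$ be irrational and resonant. If $\Theta$ is finite, every flag is aligned with a different flag.*

**Proof.** Start a perpendicular path at an interior point $p$ of a side. Stop when it first meets a side at right angles or hits a vertex. In the first case call $p$ *regular*, and let $J(p)$ be the endpoint. In the second case call $p$ a *break point*.

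The regular points form an open set, which is dense by Theorem 1.2. On this set $J$ is an involution and a local isometry. It has no fixed point. Indeed, a path from $p$ to $p$ would be its own reverse, and so would meet a side at right angles halfway along.

Since regular points are dense, the path from a break point uses only directions in $\Theta$. A break point can be recovered from the vertex it hits and the direction of arrival, by running backwards to the first perpendicular bounce. So there are finitely many break points. They cut the sides into finitely many open intervals.

Let $K$ be one of these intervals. Take a regular point of $K$, and the maximal interval around it on which the itinerary up to the stopping time is constant. An endpoint of this maximal interval is a vertex or a break point. So the maximal interval is all of $K$. Thus $J$ maps $K$ isometrically into one of our intervals, and onto it because $J$ is an involution. We have $J(K)\ne K$, since an isometry of an interval onto itself has a fixed point.

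Form a graph whose nodes are the ends of the intervals. Join two ends if $J$ matches them, and join two ends if they abut at a break point. Joined ends are aligned: in the first case the unfolding supplies $h$, and in the second case $h$ is the identity.

The six flags have degree one, and all other nodes have degree two. The graph is finite, so the path starting at a flag ends at another flag. ♠

### 4.2 The Congruence

Inscribe $T$ in the unit circle with vertices
$$z_1=1,\qquad z_2=u_3,\qquad z_3=u_2^{-1}.$$
For $\{i,j,k\}=\{1,2,3\}$ we have $r_k(z)=z_i+z_j-z_iz_j\bar z$. Let $I=(u_3-1)A$. Both $A$ and $I$ are invariant under complex conjugation, and hence under each $\rho_k$.

**Lemma 4.2.** *Under the hypotheses of Theorem 1.3, the flag $(2,z_3)$ is aligned with no other flag.*

**Proof.** The coset $1+I$ contains $z_1$ and $z_2$. Each $r_k$ fixes one of these two points, and so preserves $1+I$. Hence all of $\Gamma$ preserves $1+I$.

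Suppose $(2,z_3)$ is aligned, by means of $h$, with a flag whose vertex $p$ is $z_1$ or $z_2$. Let $P(z)=z+\rho_2(z)$, which is twice the projection to the direction of side 2. Then $P(z_3)=P(h(p))$. Since $z_3-1$ is parallel to side 2,
$$2(z_3-1)=P(z_3-1)=P(h(p)-1)\in I.$$
Multiplying by $-u_2$ gives $2(u_2-1)\in I$, a contradiction.

The only other flag is $(1,z_3)$. If it is aligned with $(2,z_3)$, some $g\in\widehat G$ conjugates $\rho_1$ to $\rho_2$. Replacing $g$ by $g\rho_1$ if necessary, we may take $g\in G$. Then $\rho_2=g^2\rho_1$, so $u_3=\rho_1\rho_2=g^{-2}$. This is also a contradiction. ♠

### 4.3 The End of the Proof

**Proof of Theorem 1.3.** By Lemmas 4.1 and 4.2, $\Theta$ is infinite. One combinatorial type accounts for only finitely many directions, so there are infinitely many types.

For some side, with normal $\nu$, the periodic perpendicular paths reach an unbounded set of levels in $S$. Levels change by at most $d$ at a time. So every integer $j$ in some half-line is within $d$ of a level that is reached. For these $j$, the direction $t^{-j}\nu$ lies in one of the finitely many sets
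$$t^ic\rho_1^\epsilon\,\Theta,\qquad |i|\le d,\quad c\in C,\quad\epsilon\in\{0,1\}.$$
The closures of these sets therefore cover the circle. Hence $\overline\Theta$ contains an arc. ♠

**Proof of Theorem 1.1.** Since $T$ is not algebraic, it is irrational and $t$ is transcendental. Write $u_k=c_kt^{n_k}$ with $c_k\in C$, and regard $A$ as a ring of Laurent polynomials in $t$.

The $n_k$ have sum $0$ and greatest common divisor $1$. So exactly two are odd, say $n_2$ and $n_3$. Then neither $u_2$ nor $u_3$ is a square in $G$.

Suppose Theorem 1.3 applies neither to this numbering nor after exchanging $2$ and $3$. Then the Laurent polynomials $u_2-1$ and $u_3-1$ divide each other. They differ by a monomial factor, which forces $u_2=u_3^{\pm1}$. Since $u_2u_3=u_1^{-1}\ne1$, we get $u_2=u_3$. So $T$ is isosceles.

In that case half of $T$ is a right triangle which is neither algebraic nor isosceles, so the theorem holds for it. Its periodic paths unfold across the axis to periodic paths of $T$. By the symmetry of $T$, every direction they take also occurs for a periodic path of $T$. ♠

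**Remark.** In the triangle with sides $3,5,7$, let $\theta_2=2\pi/3$ and let $\theta_3$ be opposite the side of length $5$. With $\omega=e^{2\pi i/3}$ we have $e^{i\theta_3}=(8+5\omega)/7$, so $A\subset\mathbf Z[\omega,1/7]$. The element $u_3$ has infinite order and generates $G$ modulo torsion, so it is not a square. Also
$$|2(u_2-1)/(u_3-1)|^2=196/25\notin\mathbf Z[1/7].$$
Hence Theorem 1.3 applies.

## 5 Proof of Theorem 1.4

### 5.1 The Veech Surface

Let $n\ge4$ be a power of two. We use the following material from §9 of the corrected version of [HS], which rests on [V].

The surface $S(V_n)$ consists of two regular $2n$-gons, each side of one being glued to the opposite side of the other. The centers lie over the two base vertices of $V_n$. Centers and polygon vertices are punctures.

Let $\beta_{\pm1}$ be loops around the centers. Let $\gamma_k$, for $|k|<n$, be the cylinder cores of [HS, §9.3]. For even $k$ they are parallel to a side, and for odd $k$ to a long diagonal. Those with $k>0$ pass above the center of the first polygon.

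Let $\phi_{\pm1}:H_1(S(V_n))\to\mathbf Z$ be the winding numbers around the two base vertices. Both vanish on the curve of a stable word. We have
$$\phi_1(\beta_1)=2n,\qquad\phi_1(\beta_{-1})=0,\qquad\phi_1(\gamma_{\pm k})=\pm(k-n)\quad(k>0).$$

Let $\mathcal A$ be the group generated by the affine multitwists $\tau_o,\tau_e$ in the two standard directions and the translation $\sigma$ exchanging the polygons. The element $\sigma$ is central. It sends $\gamma_k$ to $\gamma_{-k}$ and $\beta_i$ to $\beta_{-i}$, and $\phi_{-1}=\phi_1\circ\sigma$. The following facts hold.

- **(V1)** Every saddle connection direction is the image of one of the two standard directions under some $w\in\mathcal A$.
- **(V2)** The class $\phi_1+\phi_{-1}$ is $\mathcal A$-invariant. It equals $2n$ on $\beta_{\pm1}$ and $\gamma_0$, and $0$ on the other $\gamma_k$.
- **(V3)** For $w\in\mathcal A$ we have $\phi_1(w\gamma_k)\equiv r(k+n)\pmod{2n}$, where $r$ is odd and depends only on $w$ and the parity of $k$. In particular $\phi_1(w\gamma_k)\ne0$, and $V_n$ has no stable periodic path.

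**Lemma 5.1 (Sign).** *If $n=4$, then $\phi_1(w\gamma_1)$ and $\phi_1(w\gamma_3)$ have the same sign for every $w\in\mathcal A$.*

**Proof.** By [HS, §9.3], $\tau_o$ fixes the $\beta_i$ and the odd $\gamma_k$, while $\tau_e$ acts by
$$\beta_{\pm1}\mapsto\beta_{\mp1},\qquad\gamma_{\pm1}\mapsto\gamma_{\pm1}+\gamma_0+\gamma_{\pm2}-\beta_{\mp1},\qquad\gamma_{\pm3}\mapsto\gamma_{\pm3}+\gamma_{\pm2}.$$
So the class
$$z=2(\gamma_1-\gamma_{-1})-2(\gamma_3-\gamma_{-3})+\beta_1-\beta_{-1}$$
is fixed by both twists and negated by $\sigma$. Also $\phi_1(z)=-12+4+8=0$.

Put $\psi=\phi_1\circ w$. Then $\psi(z)=0$ and $\psi(\beta_1-\beta_{-1})=\pm8$. By (V2), $\psi(\gamma_{-k})=-\psi(\gamma_k)$ for $k\ne0$. Hence
$$\psi(\gamma_1)-\psi(\gamma_3)=\pm2.$$
Opposite signs would force $\psi(\gamma_1)+\psi(\gamma_3)=0$. But by (V3) this sum is $12r\equiv4\pmod8$. ♠

### 5.2 Rims and Chains

Let $Q=S(V_n)/\sigma$, a single $2n$-gon with opposite sides glued. The group $\mathcal A$ acts on $Q$, fixes its center, and commutes with the half-turn about the center.

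The surface $Q$ is tiled by $4n$ halves of $V_n$. Replacing them by halves of $T_x$ gives a flat structure $Q_x$, for which the half-turn is still a symmetry. Put
$$\eta=2nx-\pi.$$
The holonomy of a closed curve $\gamma$ in $Q_x$ rotates by $\eta\,\xi(\gamma)$, where $\xi$ is the class that pulls back to $(\phi_1+\phi_{-1})/n$.

By (V2), $\xi$ is $\mathcal A$-invariant. It vanishes on the cylinders in the two standard directions, with two exceptions. In the side direction the center cuts the middle cylinder into two halves, and on these $\xi$ is $1$ and $-1$.

Draw a standard direction pointing to the right. A *rim* is a boundary circle of a cylinder. It is a cycle of saddle connections, joined at *corners* of angle $\pi$. Each saddle connection lies on two rims. A *route* is a closed path that follows the saddle connections to the right, passing through one corner at each puncture. It *switches* at a saddle connection if the corners before and after lie on different rims.

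Number the chords joining polygon vertices as $e_1,e_2,\dots$ upward from the center, and $e_{-1},e_{-2},\dots$ downward. The trapezoid between $e_k$ and $e_{k+1}$ is glued to the opposite trapezoid. The resulting cylinder has bottom rim $(e_k,e_{-k-1})$ and top rim $(e_{k+1},e_{-k})$. So there are three connected systems of rims.

1. In the side direction, there are the two rims along the loop through the center.
2. In the side direction, where $e_{n/2}=e_{-n/2}$, there is the sequence
$$P^+=(e_1),\quad(e_1,e_{-2}),\quad\dots,\quad(e_2,e_{-1}),\quad P^-=(e_{-1}).$$
The class $\xi$ takes opposite nonzero values on $P^+$ and $P^-$. Let $K^0$ be this sequence with $P^\pm$ removed.
3. In the diagonal direction, let $a,a'$ be the left and right halves of the diagonal. There is a sequence $K^+$ starting with the bottom rim $F^+=(a,a',e_{-1})$, and a sequence $K^-$ starting with the top rim $F^-=(a,a',e_1)$. Each ends with a rim having a single saddle connection. They share only $a$ and $a'$.

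Each of these sequences is a *chain*: consecutive rims share one saddle connection, and other pairs share none. A route in a chain is therefore homologous to a nonzero, nonnegative combination of its rims. If it switches at a saddle connection, it also switches back there.

We call $K^0,K^+,K^-$ *balanced*, because $\xi$ vanishes on all their rims. We use the same names for the images of all these objects under $\mathcal A$.

### 5.3 Degenerating Paths

Let $W$ be a stable word such that
$$T_x\in\overline{O(W)}\quad\text{for a sequence of values }x>\pi/2n\text{ tending to }\pi/2n.\tag{5.1}$$
Then $V_n\in\overline{O(W)}$. A limit of periodic paths of type $W$ gives a line in $U(W,V_n)$ which weakly separates the top and bottom vertices. The line contains vertices of both kinds. Otherwise a small parallel shift would give a stable path in $V_n$.

Let $\dots,v_i,v_{i+1},\dots$ be the vertices along this line, in order. The approximating paths sweep out an angle tending to $\pi$ around each $v_i$. By (V1), after reversing $W$ if necessary, the curve of $W$ is homotopic to a route. A bottom vertex corresponds to a corner on a bottom rim, and a top vertex to a corner on a top rim. The route switches at least once.

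Now fix $x$ in the sequence (5.1), close to $\pi/2n$. Position $U(W,T_x)$ so that its translation is horizontal, the top vertices have height $\ge0$, and the bottom vertices have height $\le0$. Let $\lambda_i$ be the small angle that $v_{i+1}-v_i$ makes with the horizontal. We call it the *slope*. It has three properties.

- **(a)** The turn $\lambda_i-\lambda_{i-1}$ depends only on the corner at $v_i$. The turns along any route $\gamma$ add up to $\eta\,\xi(\gamma)$.
- **(b)** At the center of $Q$, the turn is $+\eta$ for a top vertex and $-\eta$ for a bottom vertex.
- **(c)** At a switch onto a top rim the slope is $\ge0$. At a switch onto a bottom rim it is $\le0$. If the slope at a switch is $0$, both endpoints have height $0$.

Property (a) holds because the unfolding is the developing map of $Q_x$. For (b), the incoming and outgoing saddle connections are exchanged by the half-turn, which develops to a rotation through $2nx=\pi+\eta$. Property (c) holds because a switch joins a top vertex and a bottom vertex.

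**Lemma 5.2 (Chain).** *The route of $W$ lies in a balanced chain.*

**Proof.** We consider the three systems of §5.2. The first case is a convexity argument of the kind used in [B].

*Case 1.* Every $v_i$ lies over the center, and $\eta>0$. The heights of the $v_i$ are periodic in $i$. At a highest $v_i$ the turn is $\le0$, so by (b) this is a bottom vertex. Likewise a lowest $v_i$ is a top vertex. Hence all the heights are $0$, which contradicts (b). So this case does not occur.

*Case 2.* Suppose the route uses $P^+$ or $P^-$. Since $\xi(W)=0$, it uses both. Consider a stretch between two successive corners on $P^+$ which contains $N\ge1$ corners on $P^-$. Let $R$ be the bottom rim $(e_1,e_{-2})$.

The stretch begins by switching onto $R$ at $e_1$, and ends by switching off $R$ at $e_1$. By (a) and (c), the change of slope between these switches is
$$N\eta\,\xi(P^-)\ge0.$$
Before its first corner on $P^-$, the stretch switches off $R$ at $e_{-2}$. After its last corner on $P^-$, it switches back onto $R$ at $e_{-2}$. The change of slope between these switches is
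$$N\eta\,\xi(P^-)\le0.$$
This is impossible, since $N\eta\,\xi(P^-)\ne0$. So the route lies in $K^0$.

*Case 3.* If the route never switches at $a$ or $a'$, it lies in $K^+$ or $K^-$. Suppose that it does switch there.

The occurrences of $a$ and $a'$ alternate. From $a$ to $a'$ there is an *inner gap*, consisting of one corner at the center. From $a'$ to the next $a$ there is an *outer gap*. Each gap lies in $K^+$ or in $K^-$. By (b), an inner gap in $K^\pm$ changes the slope by $\mp\eta$. Since $K^\pm$ is balanced, an outer gap in $K^\pm$ changes it by $\pm\eta$.

Divide the gaps into maximal runs lying in the same chain. By (c), the slope does not decrease from the start to the end of a run in $K^+$, and does not increase over a run in $K^-$. So every run has at least as many outer gaps as inner gaps.

The totals are equal, so every run has equally many. It follows that all switches between the two chains occur at the same half of the diagonal, say $a$. They all have slope $0$ and height $0$.

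Consider a run in $K^+$. By (a), each saddle connection keeps a constant slope during the run. An excursion away from $F^+$ begins and ends with opposite switches at $e_{-1}$. By (c), both have slope $0$ and height $0$, so the excursion makes no net change of height.

After deleting the excursions, we are left with a positive number of circuits of $F^+$ making no net change of height. Thus, when $F^+$ is developed in $Q_x$, its translation vector is parallel to $a$. A run in $K^-$ gives the same conclusion for $F^-$.

The half-turn exchanges $F^-$ with $F^+$, and $a$ with $a'$. So the translation vector of $F^+$ is also parallel to $a'$. But along $F^+$ the directions of $a$ and $a'$ differ by the small nonzero angle $\eta$. This is a contradiction. ♠

### 5.4 The End of the Proof

**Proof of Statement 2.** There are finitely many words of bounded length. If the statement fails, some stable word $W$ has $T_x\in O(W)$ for a sequence $x\downarrow\pi/2n$. The inequalities in (c) are then strict.

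By the Chain Lemma, the route lies in a balanced chain, so each saddle connection has the same slope at every occurrence. The route switches at some saddle connection and also switches back there. That slope is then both positive and negative, a contradiction. ♠

**Proof of Statement 1.** Suppose finitely many tiles cover an open neighborhood of $V_4$. The unstable tiles are nowhere dense, so the closures of the stable ones cover the neighborhood. Hence some stable word $W$ satisfies (5.1).

By the Chain Lemma, the route of $W$ lies in a balanced chain. Lift this chain to $S(V_4)$. In standard position, and up to $\sigma$, the lifted rims all belong to cylinders formed from the upper half of the first polygon and the lower half of the second. So for some $w\in\mathcal A$ the homology class of $W$ is, up to sign,
$$N_2\,w\gamma_2\qquad\text{or}\qquad N_1\,w\gamma_1+N_3\,w\gamma_3,$$
with nonnegative coefficients that are not all zero.

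By (V3) and the Sign Lemma, $\phi_1$ is nonzero on this class. This contradicts the stability of $W$. ♠
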